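\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{\it Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\no}[1]{{\times}_{#1}}
\newcommand{\tabletitle}[1]{\par\bigskip\centerline{\normalsize #1}\nopagebreak}

\begin{document}

\title{The list of extremal elliptic $K3$ surfaces without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive by hand the Shimada--Zhang list of extremal elliptic $K3$ surfaces,
with their Mordell--Weil groups and transcendental lattices (Theorem 1.1).
Torsion sections are described by partitions of integers not exceeding $8$.
Existence is then decided by a Legendre symbol or a parity at each prime,
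and the transcendental lattices are read off from a single residue.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to\mathbb P^1$ be a complex elliptic $K3$ surface with a zero section.
One calls it \emph{extremal} when $X$ has Picard number $20$ and $f$ has only
finitely many sections. Shimada and Zhang~\cite{SZ} classified these surfaces
by a computer search. The aim of this paper is to prove their theorem without
a computer.

The fiber components that miss the zero section span a root lattice, whose
$ADE$-type we denote by $\Sigma_f$. Let $MW_f$ be the Mordell--Weil group and
$T_X$ the transcendental lattice. As in~\cite{SZ}, the \emph{data} of $f$ is
$(\Sigma_f,MW_f,T_X)$.

\begin{theorem}[Shimada and Zhang]\label{main}
The data of the extremal elliptic $K3$ surfaces are exactly the $359$ triples
displayed in Tables~{\rm 1--4}.
\end{theorem}

These are the triples of~\cite[Table~2]{SZ}, sorted by Mordell--Weil group.
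We write a root type as the list of its components, and \emph{the integer $n$
stands for $A_{n-1}$}. Thus $(D_5,6,3)$ is $D_5+A_5+A_2$. The lattice with Gram
matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ is written
$[a,b,c]$, or $[a,c]$ if $b=0$. Since the theorem is a list, some enumeration
must remain in its proof. The tables display this enumeration, including the
rejected candidates, so that each entry can be checked by itself.

\medskip
The program of~\cite{SZ} performs three searches for each of $712$ root types.
It runs through the isotropic subgroups of the discriminant form, it tests
finite quadratic forms for isomorphism, and it counts roots in lattices of
rank $18$. We keep the translation into lattices used there
(Proposition~\ref{data}) and dispense with the searches.
Lemma~\ref{weights} takes the place of the first,
Lemmas~\ref{local} and~\ref{binary} of the second,
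and the inequality~\eqref{double} of the third.

The semi-stable case is due to Miranda and Persson~\cite{MP1,MP2} and to
Artal Bartolo, Tokunaga and Zhang~\cite{ATZ}. Ye~\cite{Ye} treated the
fibrations without fibers of type $\mathrm I_n$, using the height formula as we
do. Our obstructions extend the length and discriminant criteria of~\cite{MP1},
and Lemma~\ref{weights} extends the count of fixed points of torsion
translations made there. Proposition~\ref{planes} is a reformulation of a case
of Nikulin's existence theorem~\cite[Theorem~1.10.1]{Ni}. Local criteria of
this kind also underlie Shimada's machine classification of all elliptic $K3$
surfaces~\cite{Sh1,Sh2}. Degtyarev~\cite{De} computes $T_X$ and $MW_f$ for an
individual surface from its dessin, and Font et al.~\cite{Fo} recover the list
by algorithms from string theory. We know of no earlier derivation of the whole
list by hand.

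\section{Preliminaries}

\subsection{Root lattices and their overlattices}
We take root lattices to be positive definite. For an even lattice $K$ we put
$Q(x)=(x,x)/2$, and we equip $\DD_K=K^\vee/K$ with the induced forms $Q$ and
$(\ ,\ )$, both with values in $\Q/\Z$. Isomorphisms of such groups are to
preserve $Q$. The \emph{level} of $K$ is the least common denominator of the
values of $Q$ on $\DD_K$. We write $\ell_p(K)$ for the minimal number of
generators of the $p$-part of $\DD_K$.

Let $\Sigma$ be a root type of rank $18$, let $L$ be its lattice, and put
$\DD=\DD_L$. For $x\in\DD$ let $\mu(x)$ be the least norm of a vector in the
class $x$. Then $Q(x)\equiv\mu(x)/2$, and $\mu$ is the sum over the components
of the following values~\cite[Chapter~4]{CS}.
\[
\begin{array}{c|c|c|c|c}
&\text{group}&\mu&\text{level}&\text{Euler number}\\ \hline
n&\Z/(n)&\mu(j)=j(n-j)/n\quad(0\le j\le n)&n\ (n\text{ odd}),\ 2n\ (n\text{ even})&n\\
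D_m&\{0,s,v,t\}&\mu(s)=\mu(t)=m/4,\ \mu(v)=1&8/\gcd(m,4)&m+2\\
E_6&\Z/(3)&\mu(\pm1)=4/3&3&8\\
E_7&\Z/(2)&\mu(1)=3/2&4&9\\
E_8&0&&1&10
\end{array}
\]
On a component $n$ we have $(i,j)=-ij/n$. On $D_m$ we have $t=s+v$, $2s=mv$,
$(s,s)=m/4$, $(s,v)=1/2$ and $(v,v)=0$. The \emph{support} of $x$ is the set of
components on which $x$ is non-zero.

The even overlattices $M$ of $L$ correspond to the isotropic subgroups
$H=M/L$ of $\DD$, and $\DD_M=H^\perp/H$ \cite[\S1.4]{Ni}. We keep this notation
throughout, and denote the $p$-part of $H$ by $H_p$. The determinant of $M$ is
$d=|\DD|/|H|^2$. We call $H$ \emph{root-free} if $\mu\ne2$ on $H$, that is, if
every root of $M$ lies in $L$. The table gives
\begin{equation}\label{double}
\mu(2x)<2\mu(x)\qquad(x\neq0).
\end{equation}
So if $x\in H$ and $\mu(x)=2$, then $2x=0$ or $\mu(2x)=2$. Hence
\emph{$H$ is root-free as soon as $\mu\ne2$ on its elements of order $2$ and of
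odd order}.

\subsection{Data in terms of lattices}
The following standard translation is essentially the starting point
of~\cite{SZ}. Let $U$ be the even unimodular lattice of signature $(1,1)$.

\begin{proposition}\label{data}
Let $\Sigma$ have rank $18$, and let $T$ be an even positive definite lattice of
rank $2$. Then $(\Sigma,G,T)$ is the data of an extremal elliptic $K3$ surface if
and only if some root-free isotropic subgroup $H\cong G$ of $\DD$ satisfies
$\DD_M\cong\DD_T$.
\end{proposition}

\begin{proof}
For an elliptic $K3$ surface with a section we have $NS_X=U\oplus W(-1)$, where
$U$ is spanned by a fiber and the zero section. The roots of $W$ span a lattice
of type $\Sigma_f$, and the quotient is $MW_f$ (\cite[Theorem~1.3]{Sd},
\cite[Lemma~6.1]{Ny}). In particular, $f$ is extremal exactly when $\Sigma_f$
has rank $18$. Two even lattices are orthogonal complements of each other in an
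even unimodular lattice if and only if their discriminant forms are
opposite~\cite[Corollary~1.6.2]{Ni}. This gives the necessity, with $M=W$.

Conversely, it makes $U\oplus M(-1)$ and $T$ orthogonal complements in an even
unimodular lattice of signature $(3,19)$, which is the $K3$ lattice. The period
map is surjective~\cite{To}, so some $K3$ surface has $T_X\cong T$ and
$NS_X\cong U\oplus M(-1)$. Such a surface has an elliptic fibration with a
section and with $W\cong M$ \cite[Lemma~2.1]{Ko}. Its data is $(\Sigma,H,T)$
because $H$ is root-free.
\end{proof}

\subsection{Torsion sections}
We call $h\in\DD$ a \emph{word} if $\mu(h)=4$ and the support of $h$ contains
every component of type $D$ or $E$.

Suppose that $H$ comes from a surface. In characteristic zero, torsion sections
are disjoint, so $H$ embeds in the group of smooth points of each fiber. Thus
$H$ is generated by two elements, and it embeds in the component group of each
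additive fiber. The height formula~\cite[Theorem~8.6]{Sd} for a non-zero
torsion section reads $0=4-\mu(h)$. Therefore \emph{every non-zero element of
$H$ is a word}.

The Euler number of a component of $\Sigma$ is at most that of its fiber, and
$X$ has Euler number $24$. We add dummy components $1$ until the Euler numbers
of the components sum to $24$. They count as components of type $A$ but are not
printed. If $j$ components have type $D$ or $E$, then $6-2j$ have type $A$,
because $24-18=6$.

Let $h\in H$ have prime order $p$. We write $\Sigma$ in the form
$(\text{support}\mid\text{rest})$. For $p=2$ we write $D_m'$ instead of $D_m$
when $h$ has coordinate $s$ or $t$ there. Then $m$ is even, and we may take
$m\ge6$ by the triality of $D_4$. We attach two weights to each component:
\[
\begin{array}{c|cccccc}
&n\text{ in the support}&n\text{ in the rest}&E_6\ (p=3)&E_7\ (p=2)&D_m\ (p=2)&D'_m\ (p=2)\\ \hline
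(\alpha,\beta)&(n/p,0)&(0,n)&(2,2)&(3,3)&(2,m-2)&(m/2,2)
\end{array}
\]
No other component can occur, since $h$ is a word.

\begin{lemma}\label{weights}
We have $\sum\alpha=\sum\beta=24/(p+1)$.
\end{lemma}

\begin{proof}
Each component contributes $\alpha(p^2-1)/6$ to
$\sum_{i=1}^{p-1}\mu(ih)=4(p-1)$, and its Euler number is $p\alpha+\beta$.
\end{proof}

Once the components of type $D$ and $E$ are chosen, the pair $(\Sigma,h)$ is
therefore described by two partitions with $6-2j$ parts in all. For $p=2$ and
$p=3$, each solution defines a word $h$, unique up to symmetries of the Dynkin
diagram.

\subsection{Existence of the transcendental lattice}
We say that $M$ is \emph{good at $p$} if the quadratic space $(M/pM,Q)$ over
$\mathbb F_p$ contains an orthogonal sum of eight hyperbolic planes, and
\emph{bad at $p$} otherwise. An orthogonal sum of hyperbolic planes is called
\emph{split}.

\begin{proposition}\label{planes}
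There is an even positive definite lattice $T$ of rank $2$ with
$\DD_T\cong\DD_M$ if and only if $M$ is good at every prime.
\end{proposition}

\begin{proof}
Put $E=E_8\oplus E_8$. It is isometric to $U^{\oplus8}$ over every $\Z_p$.
Signature and discriminant form determine the genus of an even
lattice~\cite[Corollary~1.9.4]{Ni}. So if $T$ exists, then $M$ is isometric to
$E\oplus T$ over every $\Z_p$, and $M$ is good.

Conversely, Hensel's lemma lifts the eight planes and gives
$M\otimes\Z_p\cong(E\otimes\Z_p)\oplus T_p$. By the Hasse--Minkowski
theorem~\cite[66:3]{OM} we have $M\otimes\Q\cong(E\otimes\Q)\oplus Y$, and
$Y\otimes\Q_p\cong T_p\otimes\Q_p$ by Witt cancellation. Any lattice in $Y$ has
completions isometric to $T_p$ for almost all $p$, both being unimodular. We
obtain $T$ by altering it at the remaining primes~\cite[81:14]{OM}.
\end{proof}

The radical of the bilinear form on $M/pM$ has dimension $\ell_p(M)$, which is
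even when $p=2$. A non-degenerate space of dimension $17$ or $18$ contains eight
hyperbolic planes. Hence $M$ is good at $p$ if $\ell_p(M)\le1$, and it is bad if
$\ell_p(M)\ge3$. Put $\ell_p=\ell_p(L)$. This is the number of components with
determinant divisible by $p$, where $D_m$ counts twice if $p=2$ and $m$ is even.
If $H_p$ has $r$ generators and its image in $\DD/p\DD$ has dimension $r'$, then
the $p$-torsion of $H^\perp$ has dimension $\ell_p-r'$. Therefore
\begin{equation}\label{length}
\ell_p(M)\ge\ell_p-r-r'.
\end{equation}

\subsection{The condition at one prime}
In this subsection $H_p$ is generated by an element $h$ that is zero or a word
of order $p$. When $p$ is odd we also assume that $h=0$ or $h\notin p\DD$. Put
$\ell^*=\ell_p-2$ if $h\notin p\DD$, and $\ell^*=\ell_p$ otherwise.
For $p=2$ we introduce two conditions and two numbers.
\begin{itemize}
\item[$(C0)$] There is no component $E_7$, and no component $n$ or $D_n$ with
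$n\equiv2\bmod4$.
\item[$(C1)$] We have $h\ne0$, every component $n\equiv2\bmod 4$ is in the
support, there is no $D'_m$, and there is no $D_m$ with $4\mid m$.
\item[$\nu_0$] counts the components $E_6$, and the components $n$ and $D_n$
with $n\equiv3,4,5\bmod8$.
\item[$\nu_1$] counts the components $E_7$, the components $D_m$ with
$m\equiv5,6,7\bmod 8$, and the components $n\equiv3,4,5\bmod8$ outside the
support.
\end{itemize}

\begin{lemma}\label{local}
The lattice $M$ is good at $p$ if $\ell^*\le1$, and bad if $\ell^*\ge3$.
Suppose that $\ell^*=2$.

{\rm(1)} Let $p$ be odd. Let $\delta$ be the product of those determinants of
components that are prime to $p$. Change its sign if $h\ne0$, and if $p=3$
change it once more for each $E_6$. Then $M$ is good at $p$ if and only if
$\delta$ is a square modulo $p$.

{\rm(2)} The lattice $M$ is bad at $2$ if and only if at least one of $(C0)$,
$(C1)$ holds, and $\nu_i$ is odd for each $i$ such that $(Ci)$ holds.
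\end{lemma}

\begin{proof}
Let $R$ be the radical of the bilinear form on $V=L/pL$. Multiplication by $p$
identifies the $p$-torsion of $\DD$ with $R$. Delete vertices from the
components with determinant divisible by $p$, as follows:
\[
A_{n-1}\supset A_{n-2},\qquad E_6\supset D_5,\qquad E_7\supset E_6,\qquad
D_m\supset A_{u-1}\quad(u\in\{m,m-1\}\text{ odd}).
\]
We get a sublattice $L'$ of rank $18-\ell_p$ and of determinant prime to $p$.
Its image $V'$ is a complement to $R$. For $p$ odd and $\ell^*=2$ we have
$\delta\equiv(-1)^{9-\ell_p/2}\det L'\bmod p$. So $V'$ is split if and only if
$\delta$ is a square.

Represent $h\neq 0$ by a sum $\tilde h$ of fundamental weights with
$(\tilde h,\tilde h)=4$. For $p=2$ consider the forms $Q_0=Q$ and, if $h\ne0$,
$Q_1=Q+(\,\cdot\,,\tilde h)$ on $V$. If $y\in\DD$ has order $2$, their values at
$2y\in R$ are $2\mu(y)$ and $2\mu(y)+2(y,h)$. Hence $Q_i$ vanishes on $R$ if and
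only if $(Ci)$ holds. If $Q_i$ does not vanish on $R$, then some complement to
$R$ is split for $Q_i$, because adding elements of $R$ to a symplectic basis of
$V'$ changes the values at will.

If $(Ci)$ holds, we claim that $Q_i|_{V'}$ has Arf invariant $\nu_i$. An even
lattice of odd determinant has Arf invariant $1$ exactly when its determinant
is $\pm3\bmod8$. This settles $i=0$. Let $z$ be the orthogonal projection of
$\tilde h$ to $L'\otimes\Z_2$. On $V'$ we have
\begin{equation}\label{arf}
\operatorname{Arf}Q_1=\operatorname{Arf}Q_0+Q(z).
\end{equation}
On a component $2a$ of the support, $z$ has norm $a(a-1)/(2a-1)$, and the two
terms on the right cancel. On $D_m$ it has norm $(u-1)/u$, and their sum is $1$
exactly when $u\equiv5,7\bmod8$. On $E_7$ and outside the support it is zero.
This settles $i=1$.

If $h=0$, then $M/pM=V$ and the lemma follows.

Suppose that $h\notin p\DD$. Then some $e\in R$ has $(e,\tilde h)=1$. The plane
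$P\subset M/pM$ spanned by $e$ and $\tilde h$ is hyperbolic, since $Q(e)=0$ for
$p$ odd and $Q(\tilde h)=0$ for $p=2$. The map $x\mapsto x-(x,\tilde h)e$ sends
$V$ onto $P^\perp$ and preserves the bilinear form. Hence
$\ell_p(M)=\ell_p-2$. For $p$ odd this map preserves $Q$. For $p=2$ it pulls $Q$
back to whichever of $Q_0,Q_1$ vanishes at $e$, and the other form does not
vanish on $R$. The assertions follow.

Suppose finally that $p=2$ and $0\ne h\in2\DD$. If $\ell_2\ge4$, then $M$ is bad
by~\eqref{length}. Otherwise $\ell_2=2$, and $Q_0=Q_1$ on $R$. Now $V'$ is a
complement to the radical of $M/2M$. This radical is spanned by the image of
$R$ and by $\tilde h-z$, and $Q(\tilde h-z)\equiv Q(z)$. So $M$ is bad exactly
when $Q_0|_R=0$, $Q(z)=0$ and $\operatorname{Arf}Q_0=1$. By~\eqref{arf} this is
assertion~(2).
\end{proof}

\begin{lemma}\label{level}
Suppose that $h=0$ or $h\notin p\DD$. If $p\nmid d$, then the level of $M$ is
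prime to $p$. If $p\mid d$, then the levels of $M$ and $L$ have the same
$p$-part, with one exception: if $p=2$, the level of $L$ is not divisible by
$8$, and $(C1)$ holds, then the $2$-part of the level of $M$ is $2$.
\end{lemma}

\begin{proof}
Only the case $h\notin p\DD$, $p\mid d$ needs an argument. Choose $y\in\DD$ of
order $p$ with $(y,h)\ne0$. The $p$-part of $\DD$ is the orthogonal sum of
$\langle y,h\rangle$ and the $p$-part of $\DD_M$. The denominators of $Q$ on
$\langle y,h\rangle$ divide $p$, or $4$ if $p=2$. So the $p$-part of the level
can only drop from $4$ to $2$. It does so exactly when $Q_0$ is non-zero on $R$
but vanishes on $R\cap\tilde h^\perp$, which means $Q_1|_R=0$.
\end{proof}

\subsection{Determination of the transcendental lattice}

\begin{lemma}\label{binary}
Let $M$ be good at every prime, of determinant $d$ and level $N$. Put
\[
g=d/N,\qquad\Delta=-N^2/d .
\]
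The lattices $T$ of Proposition~{\rm\ref{planes}} are those with $Q=gF$, where
$F$ runs through one genus of primitive positive binary forms of discriminant
$\Delta$. For each $x\in H^\perp$, these forms take the value
\[
k=N\,Q(x)\bmod\Delta .
\]
If $k$ is prime to the odd part of $\Delta$, and is odd in case $16\mid\Delta$,
then $k$ determines the genus.
\end{lemma}

\begin{proof}
The lattices $T$ form one genus~\cite[Corollary~1.9.4]{Ni}. On one of them write
$Q=g'F$, with $F$ primitive of discriminant $\Delta'$. Then $d=g'^2|\Delta'|$.
In rank $2$ the dual lattice is isometric to $T$ scaled by $1/d$, so its form is
$F/(g'|\Delta'|)$. Hence $N=g'|\Delta'|$. This gives $g'=g$, $\Delta'=\Delta$,
and the statement about $k$.

The rest is Gauss's genus theory~\cite[\S3.B]{Cox}. A genus is determined by the
Legendre symbols of its values at the odd primes dividing $\Delta$, together with
the residue of its odd values modulo $4$ if $16\mid\Delta$, and modulo $8$ if
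$32\mid\Delta$. For $16\nmid\Delta$ the character at $2$ is absent or is
determined by the others.
\end{proof}

The following values of $|\Delta|$ will occur with one class in each
genus~\cite[p.~85]{Di}:
\begin{gather*}
3,4,7,8,11,12,15,16,19,20,24,28,35,36,40,48,51,52,60,72,84,88,91,96,99,\\
112,120,132,168,180,195,240,280,312,315,420,660,840.
\end{gather*}
For these it is enough to exhibit one form with the characters of $k$. Nineteen
other values occur, and Table~5 lists their reduced forms by genus. There is
only one genus when $|\Delta|\in\{3,4,7,8,11,12,16,19,28,44\}$, and then $k$ is
not needed.

\section{Deriving the list}

We run through the pairs $(\Sigma,H)$ allowed by Subsection~2.3. In every pair
that we retain, the non-zero elements of $H$ of order $2$ or of odd order are
words, so $H$ is root-free. By Propositions~\ref{data} and~\ref{planes}, it
remains to decide whether $M$ is good and to find $T$.

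In Tables~1--3 the entry $\no p$ means that $M$ is bad at $p$ by
Lemma~\ref{local}. An entry consisting of one or two lattices means that $M$ is
good at every prime and that these are the lattices given by
Lemmas~\ref{level} and~\ref{binary}. The subscript is $k$. The few cases not
covered by these lemmas are settled in the text. Let $w\in\DD$ have coordinate
$s$ on the components of type $D$, and $1$ on all others.

\begin{step}
\emph{The case $H=0$} (Table~1). We need $\ell_p\le2$ for all $p$. Divide
$\Sigma$ into its \emph{even part} and its \emph{odd part}, according to the
parity of the determinants. The even part is empty, or a single $D_m$ with $m$
even, or a pair of components of odd rank. The odd part consists of odd integers
and copies of $E_6$ and $E_8$, with no prime dividing three of the determinants.
For each $r=0,2,\dots,18$, one block of Table~1 combines all even parts of rank
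$r$ with all odd parts of rank $18-r$. We take $x=w$.

For example, let $\Sigma=(6,2,7,5,3)$. It is good at $2$ because $(C0)$ fails,
and at $3$ because $\delta=70\equiv1$. We have $d=1260$ and $N=420$, so $g=3$,
$\Delta=-140$ and
\[
k=420\left(\tfrac5{12}+\tfrac14+\tfrac37+\tfrac25+\tfrac13\right)\equiv68 .
\]
This is a non-residue modulo $5$ and $7$. It selects the genus
$[10,14]\,[6,2,24]$, so $T$ is $[30,42]$ or $[18,6,72]$. On the other hand,
$(D_4,15)$ is bad at $2$, because $(C0)$ holds and $\nu_0=1$.
\end{step}

\begin{step}
\emph{The case $|H|=2$} (Table~2). The table lists all solutions of
$\sum\alpha=\sum\beta=8$ with $\ell^*\le2$ at the prime $2$. Here $h\in2\DD$
exactly when the support consists of multiples of $4$ and components $D_m$ with
$m$ odd. Three such solutions are good: $(16\mid3,2)$, $(8,8\mid3,3)$ and
$(D_5,12\mid3)$. For them, $H^\perp$ consists of the classes whose coordinates on
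the support have even sum, and this gives $N=24$, $24$ and $12$.

We take $x=2w$, except in four cases where $k$ has to be odd. These are
$(8,6,2\mid5,2)$ and $(E_7,8,2\mid3,2)$ with $x=(1,1,0,1,0)$,
$(D_8',8\mid3,2)$ with $x=(t,1,1,0)$, and $(D_6',8,2\mid5)$ with $x=(0,1,1,1)$.
\end{step}

\begin{step}
\emph{Elements of prime order $p\ge5$} (Table~3). By Lemma~\ref{weights} the rank
is at least $24(p-1)/(p+1)$, so $p\le7$. The solutions are $(7,7,7)$ and
\[
(15,5),\quad(10,10),\quad(10,5,5\mid2),\quad(5,5,5,5\mid3),\quad(5,5,5,5\mid2,2).
\]
The type $(15,5)$ has no word of order $5$. In the other cases, up to symmetry
and the choice of a generator, $\mu(h)=4$ forces the non-zero coordinates of $h$
to be $(1,2,3)$, $(2,4)$, $(2,2,2)$ or $(1,1,2,2)$. All words of order $p$ have
the same support, and there are no words of another prime order. Hence
$H=\langle h\rangle$. For $(10,5,5\mid2)$ we take $x=(0,1,-1,0)$.

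From now on $H=H_2\times H_3$.
\end{step}

\begin{step}
\emph{Elements of order $3$} (Table~3). The table lists the $31$ solutions of
$\sum\alpha=\sum\beta=6$. We normalize $h$ to have coordinate $n/3$ on each
component $n$ of the support.

Only $(18\mid2)$, $(9,9\mid3)$ and $(9,9\mid2,2)$ have $h\in3\DD$. If $3y=h$ in
one of these cases, then the denominator of $Q(y)$ is divisible by $9$. So $H$
has no element of order $9$.

Suppose that $H_3\cong(\Z/(3))^2$. Then all components have type $A$, and each
misses the support of at least one of the four subgroups of order $3$. Since
$\sum\beta=6$ for each subgroup, the components fall into four sets of sum $6$,
each lying in three supports. Thus $\Sigma=(6,6,3,3,3,3)$. It has no word of
order $2$, so $H=H_3$. Then $\DD_M\cong(\Z/(6))^2$, which forces $T=[6,6]$.
Existence is shown in Step~5.

In all other cases $|H_3|=3$. Assume for now that $|H_2|\le2$. A word of order
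$2$ requires even components of sum $16$ and no $E_6$. It exists only for the
five types marked $*$ in Table~3, where it is unique up to symmetry, and for
$(6,6,6\mid2,2,2)$, where $\ell_2=6$ is too large. Four of the five have
$\ell_2=4$, which forces $H_2\ne0$. For $(12,3,3\mid4)$ both choices of $H_2$ are
good. If $H_2\neq0$ there, then $H_2\subset2\DD$, and the description of
$H_2^\perp$ in Step~2 gives $N=6$.

It remains to treat $h\in3\DD$. For $(18\mid2)$ we have $d=N=4$. For
$(9,9\mid2,2)$ we have $d=36$, and $(1,-1,0,0)\in H^\perp$ has $Q=8/9$. So
$\ell_3(M)=1$ and $N=36$. For $(9,9\mid3)$ the class $(1,-1,0)$ gives $N=9$,
$\Delta=-3$ and $k=2$. As $X^2+XY+Y^2\not\equiv2\bmod3$, Lemma~\ref{binary}
excludes this type.

To compute the subscripts, we give $x$ the coordinates $1,-1$ on the first two
components of type $A$, the coordinate $1$ on the odd components outside the
support, and $0$ elsewhere. We double it if $|H|=6$.
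\end{step}

\begin{step}
\emph{The case $|H_2|\ge4$} (Table~4). There is no component of type $E$. Let
$j$ be the number of components of type $D$. If $j>0$, then $|H|=4$.

(A) Suppose that $H\supset(\Z/(2))^2$. Add the equations $\sum\alpha=8$ for the
three involutions $h_1,h_2,h_3$. A component $n$ contributes $n$ or $0$, and
$D_m$ contributes $m+2$. As the total is $24$, each component $n$ lies in
exactly two supports. Put a component in the $i$-th group if $h_i$ is $0$ or $v$
on it. Give $n$ the size $n/2$, and $D_m$ the size $(m-4)/2$. The three equations
say that each group has total size $4-j$. There are $6-j$ components, so the
solutions are, up to symmetry,
\begin{gather*}
(8;8;2,2,2,2),\ (8;4,4;4,2,2),\ (6,2;4,4;4,4),\ (4,4;4,4;4,4),\\
(8;6,2;4,2,2),\ (6,2;6,2;4,4),\ (6,2;6,2;6,2),\ (D_4,6;6;4,2),\ (D_4,D_8;4;4),\\
(D_{10};6;2,2,2),\ (D_6,2,2;6;6),\ (D_{10};4,2;4,2),\ (D_8,2;6;4,2),\ (D_6,4;6;4,2),\\
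(D_8;D_8;2,2),\ (D_8;D_6,2;4),\ (D_6,D_6;4;4),\ (D_6;D_6;D_6).
\end{gather*}

(B) Suppose that $h\in H$ has order $4$. Write the components of type $A$ as
$4a$, $2b$ or $c$, according as $h$ has order $4$, $2$ or $1$ there. Write those
of type $D$ as $D_{2b+3}$. From $\mu(2h)=\mu(h)=4$ and the Euler number we get
$\sum a=\sum c=4-j$ and $\sum b=2$. Grouped by the order of $h$, the solutions are
\begin{gather*}
(4,4,4,4;4;4),\ (8,4,4;4;2,2),\ (8,4,4;2,2;4),\ (8,8;2,2;2,2),\ (12,4;2,2;2,2),\ (8,8;4;2),\\
(8,8;2,2;3),\ (16;4),\ (12,4;4;2),\ (8,4,4;4;3),\ (16;2,2;2),\ (12,4;2,2;3),\\
(D_7,12),\ (D_7,8,4;\,;2),\ (D_7,4,4,4;\,;3),\ (D_5,12;2;2),\ (D_5,8,4;2;3),\ (D_5,D_5,8;\,;2).
\end{gather*}

Among these types only $(6,2,6,2,6,2)$ has a word of order $3$, and there
$\ell_3=3$ forces $|H_3|=3$. In the other cases $H=H_2$. There are four
possibilities for $H_2$.

\emph{$H_2\cong(\Z/(2))^2$.} In the first line of (A) some $h_i$ lies in $2\DD$,
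so $M$ is bad by~\eqref{length}. The type $(D_4,6,6,4,2)$ is bad at $3$. For
$(D_4,D_8,4,4)$ the group is generated by $(v,v,2,2)$ and $(s,s,0,2)$. Then
$x=(t,0,0,1)$ gives $N=8$, $\Delta=-4$ and $k=3$, which is not a value of
$X^2+Y^2$ modulo $4$.

\emph{$H_2\cong\Z/(4)$.} The first line of (B) is excluded by~\eqref{length}.
For $(8,8;2,2;3)$ the first two coordinates of a class in $H^\perp$ have even
sum, so $N\mid24$. Then $x=(1,-1,0,0,1)$ gives $N=24$, $\Delta=-12$ and $k=5$,
which is not a value of $X^2+3Y^2$ modulo $3$.

\emph{$H_2$ has an element of order $8$.} Its double is a solution of (B) lying
in $2\DD$, so $\Sigma$ is $(16,4)$ or $(8,8,4,2)$. Since $d=\det T\ge3$, only the
second type is possible, with $H\cong\Z/(8)$ and $d=8$. This forces $T=[2,4]$.

\emph{$H_2$ is non-cyclic of exponent $4$.} Then $\Sigma$ occurs in both lists,
so it is $(4,4,4,4,4,4)$, $(8,8,2,2,2,2)$ or $(8,4,4,4,2,2)$. In the first case
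all $h_i$ lie in $2\DD$, and~\eqref{length} forces $H\cong(\Z/(4))^2$. Then
$d=16$ and $4\DD_M=0$, so $T=[4,4]$. In the other two cases only one $h_i$ lies in
$2\DD$. So $H\cong\Z/(4)\times\Z/(2)$ is generated by the involutions and a half
of that $h_i$ taken from (B). This determines $H$ up to symmetry, because the two
entries of (B) for $(8,4,4,4,2,2)$ differ by an involution in $H$ and by signs.

The surviving pairs are listed in Table~4, together with the pair left over from
Step~4. Each row gives a lattice $T=[a,b,c]$ of determinant $d$ and classes
$x,y\in H^\perp$ with
\[
\mu(x)\equiv c/d,\quad\mu(y)\equiv a/d\pmod 2,\qquad(x,y)\equiv-b/d\pmod1.
\]
These classes define a homomorphism $T^\vee\to\DD_M$ that preserves $Q$. Its
kernel pairs integrally with $T^\vee$, so it lies in $T$. Comparing orders, we get
$\DD_T\cong\DD_M$. Each of these lattices $T$ is alone in its genus.
\end{step}

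Tables 1, 2, 3 and 4 contain $218$, $85$, $28$ and $28$ distinct triples
respectively. The triple with $\Sigma=(10,6,4,2)$ appears twice in Table~2, with
different words. This completes the proof of Theorem~\ref{main}.\qed

\clearpage
\begingroup\footnotesize\setlength{\arraycolsep}{4pt}

\tabletitle{Table 1. Trivial Mordell--Weil group}
\centerline{In the rectangular blocks, $\Sigma$ is the sum of the row label and the column label.}
\[\begin{array}{|ll|ll|ll|}\hline
\multicolumn{6}{|c|}{\text{even part empty}}\\ \hline
19&[2,1,10]&17,3&[6,3,10]_{41}&15,5&[10,5,10]\\
13,7&[2,1,46]_{81}&11,9&[10,1,10]_{89}&13,5,3&[6,3,34]_{38}\\
11,7,3&[4,1,58][16,5,16]_{50}&11,5,5&[10,5,30]&9,7,5&[18,9,22]_{86}\\
11,5,3,3&[6,3,84][24,9,24]_{31}&9,5,5,3&\no5&7,7,5,3&[28,7,28]_2\\
7,5,5,3,3&\no5&E_6,13&[4,1,10]_5&E_6,11,3&[6,3,18]\\
E_6,9,5&[12,3,12]_8&E_6,7,7&\no7&E_6,7,5,3&[18,3,18]_{17}\\
E_6,E_6,7&[6,3,12]&E_8,11&[2,1,6]&E_8,9,3&[6,3,6]\\
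E_8,7,5&[2,1,18]_{29}&E_8,7,3,3&[6,3,12]&E_8,5,5,3&\no5\\
E_8,E_6,5&[2,1,8]_1&E_8,E_8,3&[2,1,2]&&\\ \hline
\multicolumn{6}{|c|}{\text{even part }2,2}\\ \hline
17&[2,34][4,2,18]_{66}&15,3&[12,6,18]_{18}&13,5&[2,130][18,8,18]_{94}\\
11,7&[12,2,26]_{118}&9,9&[18,18]&13,3,3&[12,6,42]_{46}\\
11,5,3&[2,330]_{454}&9,7,3&[18,42]_{10}&9,5,5&[20,10,50]_{26}\\
7,7,5&\no7&7,7,3,3&[42,42]&7,5,5,3&[50,20,50]_{26}\\
E_6,11&[2,66]_{82}&E_6,7,5&[20,10,26]_{418}&E_6,5,5,3&\no3\\
E_6,E_6,5&\no3&E_8,9&[2,18]_{34}&E_8,7,3&[2,42]_{22}\\
E_8,5,5&[10,10]&E_8,5,3,3&\no3&E_8,E_6,3&\no3\\
E_8,E_8&[2,2]&&&&\\ \hline
\end{array}\]
\[\begin{array}{|l|ll||l|ll|}\hline
&4,2&D_4&&4,2&D_4\\ \hline
15&[10,12]_{11}&\no2&7,5,3,3&[30,84]_{101}&\no3\\
13,3&[6,52]_{131}&\no2&E_6,9&[12,18]_5&\no3\\
11,5&[20,22][12,4,38]_{211}&\no2&E_6,7,3&[6,84][12,42]_9&\no2\\
9,7&[10,4,52]_{251}&\no2&E_6,5,5&[20,30]_{11}&\no5\\
11,3,3&[12,66]_{21}&\no3&E_8,7&[6,2,10]_3&\no2\\
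9,5,3&[6,180]_{49}&\no2&E_8,5,3&[6,20]_{43}&\no2\\
7,7,3&\no7&\no7&E_8,E_6&[2,12]_7&[4,2,4]\\
7,5,5&[10,140][20,70]_{15}&\no2&&&\\ \hline
\end{array}\]
\[\begin{array}{|l|llll|}\hline
&6,2&D_5,2&4,4&D_6\\ \hline
13&[10,2,16]_{20}&[2,52][6,2,18]_{35}&\no2&[4,2,14]_{11}\\
11,3&[6,66][18,6,24]&[14,4,20]_{175}&[24,12,28]_{10}&[6,22]_{71}\\
9,5&[18,30]_{32}&[2,180][18,20]_{259}&\no2&[4,2,46]_{107}\\
7,7&\no7&[14,28]&[28,28]&[14,14]\\
7,5,3&[30,42][18,6,72]_{68}&[20,42]_{31}&[24,12,76]_{346}&[6,70]_{383}\\
5,5,3,3&\no3&\no3&[60,60]&[30,30]\\
E_6,7&[6,42]&[2,84]_{163}&\no2&[4,2,22]_{71}\\
E_6,5,3&\no3&\no3&\no2&[6,30]_9\\
E_6,E_6&\no3&\no3&[12,12]&[6,6]\\
E_8,5&[2,30]_4&[2,20]_{11}&\no2&[4,2,6]_3\\
E_8,3,3&\no3&\no3&[12,12]&[6,6]\\ \hline
\end{array}\]
\[\begin{array}{|l|llllll|}\hline
&8,2&D_7,2&E_7,2&6,4&D_5,4&D_8\\ \hline
11&[2,88][10,2,18]_{25}&[4,22]_{51}&[2,22][6,2,8]&[4,66][12,22]_{65}&\no2&\no2\\
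9,3&[18,24]_{19}&\no3&[6,18]&\no3&\no2&\no2\\
7,5&[2,280][18,4,32]_{289}&[4,70]_{267}&[2,70][8,2,18]_{116}&[12,70]_{521}&\no2&\no2\\
7,3,3&[24,42]_{39}&\no3&[6,42]&\no3&[12,84]&[12,6,24]\\
5,5,3&\no5&[10,60]_7&\no5&\no5&\no2&\no2\\
E_6,5&[2,120]_{181}&[4,30]_{23}&[2,30]_4&[12,30]_{23}&[12,20]_8&[8,2,8]_2\\
E_8,3&[2,24]_1&[4,6]_{11}&[2,6]&[6,12]&\no2&\no2\\ \hline
\end{array}\]
\[\begin{array}{|l|llllll|}\hline
&9&7,3&5,5&5,3,3&E_6,3&E_8\\ \hline
10,2&[10,18]_{26}&[10,42]_{194}&\no5&\no5&[12,6,18]_2&[2,10]_{14}\\
D_9,2&[4,18]_{59}&[4,42]_{23}&\no5&[12,30]_{13}&[6,12]&[2,4]\\
8,4&\no2&[4,168]_{25}&\no2&[12,120]_{11}&\no2&\no2\\
D_7,4&\no2&[8,4,44]_2&\no2&\no3&\no2&\no2\\
E_7,4&[4,18]_{41}&[4,42]_{149}&\no5&[12,30]_{23}&[6,12]&[2,4]\\
6,6&\no3&\no3&[30,30]&\no3&\no3&[6,6]\\
D_5,6&[12,18]_{11}&[6,84][12,42]_{23}&[20,30]_5&\no3&\no3&[2,12]_1\\
D_5,D_5&[8,4,20]_{14}&\no2&[20,20]&\no2&\no3&[4,4]\\
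D_{10}&[2,18]_{25}&[2,42]_1&[10,10]&\no3&\no3&[2,2]\\ \hline
\end{array}\]
\[\begin{array}[t]{|l|lll|}\hline
&7&5,3&E_6\\ \hline
12,2&[4,42]_{23}&[12,30]_{13}&[6,12]\\
D_{11},2&[6,2,10]_3&[6,20]_{43}&[2,12]_7\\
10,4&[2,140]_{71}&\no5&[10,12]_{59}\\
D_9,4&\no2&\no2&[4,12]\\
8,6&[16,4,22]_{95}&[6,120][24,30]_{61}&[6,24]\\
D_5,8&\no2&\no2&[8,12]_{11}\\
D_7,6&[2,84]_{121}&\no3&\no3\\
D_7,D_5&\no2&\no2&[4,12]\\
E_7,6&[4,2,22]_{50}&[6,30]_{14}&[6,6]\\
E_7,D_5&[6,2,10]_{45}&[6,20]_{13}&[2,12]_1\\
D_{12}&\no2&\no2&[4,2,4]\\ \hline
\end{array}\quad
\begin{array}[t]{|l|ll|}\hline
&5&3,3\\ \hline
14,2&[2,70][8,2,18]_{16}&[6,42]\\
D_{13},2&[2,20]_{11}&\no3\\
12,4&\no2&\no3\\
D_{11},4&\no2&[12,12]\\
10,6&[10,30]&\no3\\
D_5,10&[10,20]&[6,60]_9\\
D_9,6&[4,30]_{113}&\no3\\
D_9,D_5&[4,20]_6&\no2\\
8,8&\no2&[24,24]\\
D_7,8&\no2&\no3\\
E_7,8&[6,2,14]_{47}&[6,24]\\
D_7,D_7&\no2&[12,12]\\
E_7,D_7&[2,20]_1&\no3\\
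E_7,E_7&[4,2,6]_{18}&[6,6]\\
D_{14}&[4,2,6]_3&[6,6]\\ \hline
\end{array}\]
\[\begin{array}{|ll|ll|ll|ll|}\hline
\multicolumn{8}{|c|}{\text{odd part }3}\\ \hline
16,2&[10,2,10]_5&D_{15},2&[4,6]_{11}&14,4&[4,42]_{29}&D_{13},4&\no2\\
12,6&\no3&D_5,12&\no2&D_{11},6&[6,12]&D_{11},D_5&\no2\\
10,8&[10,24]_{53}&D_7,10&[2,60]_{79}&E_7,10&[6,10]_{32}&D_9,8&\no2\\
D_9,D_7&\no2&E_7,D_9&[4,6]_5&D_{16}&\no2&&\\ \hline
\multicolumn{8}{|c|}{\text{odd part empty}}\\ \hline
18,2&[4,2,10]_{26}&D_{17},2&[2,4]&16,4&\no2&D_{15},4&\no2\\
14,6&[4,2,22]_{74}&D_5,14&[6,2,10]_5&D_{13},6&[2,12]_1&D_{13},D_5&[4,4]\\
12,8&\no2&D_7,12&\no2&E_7,12&[4,6]_5&D_{11},8&\no2\\
D_{11},D_7&\no2&E_7,D_{11}&[2,4]&10,10&[10,10]&D_9,10&[4,10]_{23}\\
D_9,D_9&[4,4]&D_{18}&[2,2]&&&&\\ \hline
\end{array}\]

\tabletitle{Table 2. Mordell--Weil group $\Z/(2)$}
\centerline{In the rectangular blocks, the row label is the support and the column label is the rest.}
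\[\begin{array}{|l|llll|}\hline
&5&3,3&4,2&3,2,2\\ \hline
14,2&[2,1,18]_{16}&[6,3,12]&[6,2,10]_{20}&[2,42]_{16}\\
10,6&[10,5,10]&\no3&[10,12]_{116}&[12,6,18]_8\\ \hline\hline
&6&5,2&4,3&3,3,2\\ \hline
12,2,2&[6,12]&[6,20]_{52}&[12,12]&\no3\\
10,4,2&[10,12]_{116}&[10,20]&[4,60]_{16}&[6,60]_{36}\\
8,6,2&[6,24]&[2,120]_{61}&[12,24]&\no3\\
6,6,4&\no3&[12,30]_{12}&\no3&\no3\\ \hline
\end{array}\quad
\begin{array}{|l|ll|}\hline
&7&5,3\\ \hline
10,2,2,2&[4,2,36]_1&[20,10,20]\\
8,4,2,2&[12,4,20]_{52}&[20,24]_{44}\\
6,6,2,2&[12,6,24]&\no3\\
6,4,4,2&[4,84]_{64}&[24,12,36]_{12}\\ \hline
\end{array}\]
\[\begin{array}{|l|ll||l|ll|}\hline
&4&3,2&&5&3,3\\ \hline
16&\no2&[4,6]_5&12,4&\no2&\no3\\
E_7,8,2&[4,8]&[2,24]_{25}&8,8&\no2&[12,12]\\
E_7,6,4&[4,12]&[6,12]&D_4,10,2&\no5&\no3\\
D_5,10,2&[8,4,12]_{12}&[2,60]_{76}&D_4,8,4&\no2&\no3\\
D_5,6,6&[12,12]&\no3&D_4,6,6&\no3&\no3\\
D_4,12&\no2&\no3&D'_{12},2,2&[4,2,6]_{12}&[6,6]\\
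D'_{14},2&[2,4]&[2,6]&D'_{10},4,2&[2,20]_4&\no3\\
D'_{12},4&\no2&[4,6]_{20}&D'_8,6,2&[2,30]_{16}&\no3\\
D'_{10},6&[2,12]_4&\no3&D'_8,4,4&\no2&[12,12]\\
D'_8,8&\no2&[2,24]_{37}&D'_6,8,2&[6,2,14]_7&[6,24]\\
D'_6,10&[4,10]_{12}&[6,10]_8&D'_6,6,4&[4,30]_{92}&\no3\\ \hline
\end{array}\]
\[\begin{array}{|ll|ll|ll|}\hline
E_7,10\mid3&[4,1,4]_2&E_7,10\mid2,2&[2,10]_{16}&E_7,6,2,2\mid5&[8,2,8]_8\\
E_7,4,4,2\mid5&[4,20]_4&D_9,8,2,2&[4,8]&D_9,6,4,2&[4,12]\\
D_8,10,2&[2,10]_{16}&D_8,8,4&\no2&D_8,6,6&[6,6]\\
D_7,8,2,2\mid3&[4,24]_4&D_7,6,4,2\mid3&\no3&D_7,10,2\mid2&[4,10]_{12}\\
D_7,6,6\mid2&\no3&D_7,12&\no2&D_6,10,2\mid3&[4,2,16]_4\\
D_6,8,4\mid3&[4,24]_4&D_6,6,6\mid3&\no3&D_6,12\mid2&[4,6]_{20}\\
D_5,8,2,2\mid5&[8,20]_{28}&D_5,6,4,2\mid5&[12,20]_{32}&D_5,12\mid3&[6,6]\\
D'_{16}\mid3&[2,1,2]&D'_{16}\mid2,2&[2,2]&&\\ \hline
E_7,E_7,4\mid2&[2,4]&E_7,D_7,4,2&[4,4]&E_7,D_6,6&[4,2,4]\\
E_7,D_5,6\mid2&[2,12]_4&E_7,D_4,6\mid3&\no3&E_7,D'_{10}\mid2&[2,2]\\
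E_7,D'_8,2\mid3&[2,6]&E_7,D'_6,4\mid3&[4,6]_{20}&D_7,D_5,6,2&[4,12]\\
D_7,D_4,8&\no2&D_6,D_5,8&[4,8]&D_5,D_4,8\mid3&\no2\\
D'_{12},D_6&[2,2]&D'_{12},D_5\mid2&[2,4]&D'_{12},D_4\mid3&\no2\\
D'_{10},D_7,2&[2,4]&D'_8,D_7,4&\no2&D'_6,D_7,6&[2,12]_4\\
D'_{10},D_5,2\mid3&[4,6]_{20}&D'_8,D_5,4\mid3&\no2&D'_6,D_5,6\mid3&[6,12]\\
D'_{10},D'_6\mid3&[2,6]&D'_8,D'_8\mid3&\no2&&\\ \hline
E_7,E_7,D_4&[2,2]&E_7,D'_6,D_5&[2,4]&D'_8,D_5,D_5&[4,4]\\ \hline
\end{array}\]

\tabletitle{Table 3. Mordell--Weil groups $\Z/(3)$, $\Z/(5)$, $\Z/(6)$ and $\Z/(7)$}
\[\begin{array}{|ll|ll|ll|}\hline
\multicolumn{6}{|c|}{\Z/(3),\text{ or }\Z/(6)\text{ for a lattice marked }*}\\ \hline
18\mid2&[2,2]&15,3\mid3&[4,1,4]_2&15,3\mid2,2&[2,10]_{16}\\
12,6\mid3&[4,6]_5&12,6\mid2,2&[2,4]^*&9,9\mid3&\text{excluded in Step 4}\\
9,9\mid2,2&[4,2,10]_{32}&6,3,3,3,3\mid6&\no3&&\\
12,3,3\mid4&[4,12],\ [4,2,4]^*&12,3,3\mid3,2&[6,12]&12,3,3\mid2,2,2&[2,12]^*_4\\
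9,6,3\mid4&[4,18]_{62}&9,6,3\mid3,2&[6,18]&9,6,3\mid2,2,2&\no2\\
6,6,6\mid4&[4,6]^*_8&6,6,6\mid3,2&\no2&6,6,6\mid2,2,2&\no2\\
9,3,3,3\mid5&[12,3,12]_8&9,3,3,3\mid4,2&[12,18]_8&9,3,3,3\mid3,3&\no3\\
6,6,3,3\mid5&[6,30]_{14}&6,6,3,3\mid4,2&[6,12]^*&6,6,3,3\mid3,3&\no3\\
E_6,12\mid2&[2,4]&E_6,9,3\mid3&[6,3,6]&E_6,9,3\mid2,2&[2,18]_{28}\\
E_6,6,6\mid3&[6,6]&E_6,6,6\mid2,2&\no2&E_6,6,3,3\mid4&[6,12]\\
E_6,E_6,6\mid2&[2,6]&E_6,E_6,E_6&[2,1,2]&&\\ \hline
\multicolumn{4}{|c|}{\Z/(5)}&\multicolumn{2}{c|}{\Z/(7)}\\ \hline
10,10&[2,2]&10,5,5\mid2&[2,10]_{16}&7,7,7&[2,1,4]\\
5,5,5,5\mid3&\no5&5,5,5,5\mid2,2&[10,10]&&\\ \hline
\end{array}\]

\tabletitle{Table 4. The remaining Mordell--Weil groups}
\centerline{A class in $\DD$ is written as the string of its coordinates.}
\[\begin{array}{|l|l|l|l|ll|}\hline
MW&\Sigma&\text{generators of }H&T&x&y\\ \hline
\Z/(4)&16,4&42&[2,2]&21&23\\
&12,4,4,2&3120&[4,6]&0211&4021\\
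&8,4,4,4,3&21120&[4,24]&01110&33011\\
&16,2,2,2&4110&[2,4]&0001&2100\\
&12,4,2,2,3&31110&[6,6]&02101&42010\\
&D_7,12&s3&[2,1,2]&04&04\\
&D_7,8,4,2&s210&[2,8]&0401&0131\\
&D_7,4,4,4,3&s1110&[8,4,8]&01301&00131\\
&D_5,12,2,2&s310&[2,6]&0001&v410\\
&D_5,8,4,2,3&s2110&[6,8]&00211&s1000\\
&D_5,D_5,8,2&ss20&[2,8]&0001&s010\\ \hline
\Z/(2)\times\Z/(2)&8,6,2,4,2,2&031211,\ 400211&[8,12]&101100&620110\\
&6,2,6,2,4,4&003122,\ 310022&[12,12]&100110&011001\\
&D_{10},6,2,2,2&v3111,\ s0111&[4,2,4]&02110&02011\\
&D_6,2,2,6,6&v0033,\ s1103&[6,6]&v1022&v0124\\
&D_{10},4,2,4,2&v2121,\ s0021&[4,4]&v1001&v0110\\
&D_8,2,6,4,2&v0321,\ s1021&[2,12]&t0001&01110\\
&D_6,4,6,4,2&v0321,\ s2021&[4,12]&s0010&01101\\
&D_8,D_8,2,2&vs11,\ sv11&[2,2]&ss10&ss01\\
&D_8,D_6,2,4&vs12,\ sv02&[2,4]&s010&0s01\\
&D_6,D_6,4,4&vv22,\ ss02&[4,4]&s001&0t10\\
&D_6,D_6,D_6&vst,\ tvs&[2,2]&sv0&t0v\\ \hline
\Z/(8)&8,8,4,2&1311&[2,4]&4001&0210\\ \hline
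\Z/(2)\times\Z/(4)&8,8,2,2,2,2&221100,\ 401111&[4,4]&111000&170010\\
&8,4,4,4,2,2&211200,\ 400211&[4,8]&002101&130010\\ \hline
\Z/(2)\times\Z/(6)&6,2,6,2,6,2&003131,\ 310031,\ 202020&[2,6]&300101&214101\\ \hline
\Z/(3)\times\Z/(3)&6,6,3,3,3,3&021111,\ 201122&[6,6]&301212&031221\\ \hline
\Z/(4)\times\Z/(4)&4,4,4,4,4,4&111120,\ 201311&[4,4]&101010&010303\\ \hline
\end{array}\]

\tabletitle{Table 5. Reduced binary lattices with $g=1$, one genus to a box}
\[\begin{array}{|r||l|l|l|l|}\hline
-\Delta&&&&\\ \hline
39&[2,1,20][6,3,8]&[4,1,10]&&\\
44&[2,22][6,2,8]&&&\\
55&[2,1,28][8,3,8]&[4,1,14]&&\\
56&[2,28][4,14]&[6,2,10]&&\\
68&[2,34][4,2,18]&[6,2,12]&&\\
80&[2,40][8,10]&[6,2,14]&&\\
104&[2,52][6,2,18]&[4,26][10,4,12]&&\\
140&[2,70][8,2,18]&[10,14][6,2,24]&&\\
156&[2,78][6,26]&[10,2,16]&&\\
176&[2,88][10,2,18]&[8,22][6,2,30]&&\\
231&[2,1,116][8,3,30]&[4,1,58][16,5,16]&[6,3,40][10,3,24]&[12,3,20][14,7,20]\\
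260&[2,130][18,8,18]&[10,26][4,2,66]&[6,2,44]&[12,2,22]\\
264&[2,132][6,44]&[4,66][12,22]&[10,4,28]&[14,4,20]\\
308&[2,154][18,4,18]&[14,22][4,2,78]&[6,2,52]&[12,2,26]\\
336&[2,168][8,42]&[6,56][14,24]&[10,2,34]&[16,4,22]\\
360&[2,180][18,20]&[4,90][10,36]&[14,2,26]&[18,6,22]\\
440&[2,220][18,8,28]&[4,110][14,6,34]&[10,44][6,2,74]&[20,22][12,4,38]\\
504&[2,252][14,36]&[4,126][18,28]&[10,4,52]&[20,4,26]\\
560&[2,280][18,4,32]&[8,70][22,10,30]&[10,56][24,8,26]&[14,40][6,2,94]\\ \hline
\end{array}\]
\endgroup

\end{document}
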